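\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\eop}{\,$\Box$\medskip}
\newcommand{\step}[1]{\medskip{\bf Step #1.}\ }

\begin{document}

\begin{center}
{\bf\Large Linking without Stability at Infinity:\\[1ex]
Invariant Sets, Lyapunov Exponents\\[1ex]
and an Application to PDEs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
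\end{center}
\vskip15pt

\begin{center}
\begin{minipage}{13cm}
\centerline{\large\bf Abstract}\vskip10pt
Li, Shi and Song proved that two linked sets $Q$ and $L$ in a Wa\.zewski pair of an asymptotically compact local semiflow force a compact invariant set, provided $L$ is bounded and the semiflow is stable at infinity. We prove a linking theorem with neither assumption: $Q$ always contains a threshold point, whose orbit either is unbounded or approaches a compact invariant set. If the orbit segments from $Q$ to $L$ are locally bounded, which is true under the earlier hypotheses, there is a compact connected invariant set whose stable set meets $Q$ and whose unstable set meets $L$.

\vskip4pt
For differentiable semiflows we also give an index estimate. A $k$-dimensional linking produces an ergodic measure whose Lyapunov exponents satisfy $\lambda_1+\dots+\lambda_k\ge0$. This cannot be improved to a strict inequality, nor to the bound $\lambda_k\ge0$ known for gradient flows. As an application we treat a superlinear parabolic system with recurrent coefficients, for which stability at infinity fails.

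\vskip8pt{\bf 2020 MSC:} 37B25, 37B30, 37L30, 35K58, 35B15.

\vskip8pt{\bf Running Head:} Linking without Stability at Infinity.
\end{minipage}
\end{center}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Compact invariant sets carry the equilibria, the periodic orbits and the almost periodic motions of a dynamical system. For a dissipative system their existence comes with the global attractor. When solutions may grow or blow up, it usually has to be deduced from topology.

The classical tool is the retract principle of Wa\.zewski \cite{Waz}. Conley \cite{Con} developed it into an index theory, which Rybakowski \cite{Ryb} extended to semiflows in infinite dimensions. Li, Shi and Song \cite{LSS} took another route, modelled on the linking theorems of critical point theory. Let $G$ be a local semiflow on a metric space $X$, and let $(N,E)$ be a Wa\.zewski pair, so that orbits can leave $N$ only through $E$ (precise definitions are in Section 2). Put
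$$H=\ol{N\sm E},\qquad W=N\cup E.$$
Given $S\subset Q\subset W$, a set $L$ is said to {\em link} $Q$ if $L\cap h(Q)\ne\emptyset$ for every $h$ in
\begin{equation}\label{Gam}
\Gamma=\{h\in C(Q,W):\ h|_S=\mathrm{id}_S\}.
\end{equation}
Their main result is the following.

\medskip\noindent{\bf Theorem A} (\cite[Theorem 1.1]{LSS}). {\em Let $X$ be complete, and let $G$ be asymptotically compact and stable at infinity in $H$. If a bounded closed set $L\subset N\sm E$ links $Q$ for some $S\subset Q\cap E$, then there is a nonempty compact invariant set in $H$.}
\medskip

Wa\.zewski pairs were later used to construct a shape index \cite{WDL} and to estimate the category of Morse sets \cite{WL}. These works take the whole of $H$ to be strongly admissible. Hell \cite{Hell} studied unbounded orbits in finite dimensions by compactifying the phase space.

Theorem A leaves two matters open. First, stability at infinity forbids every orbit in $H$ to come back from far away. Parabolic equations easily violate this, because tall thin initial data collapse. Second, the theorem says nothing about the position or the stability of the invariant set. In critical point theory such information is supplied by the location theorems and the Morse index estimates of \cite{Gho,LS}. In this paper we address both matters.

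We now describe the results. A {\em connecting segment} is an orbit segment $G([0,t])x\subset N\sm E$ with $x\in Q$ and $G(t)x\in L$. We call $x\in Q$ a {\em threshold point} if there are connecting segments $G([0,t_n])x_n$ with $x_n\to x$ and $\liminf t_n\ge T_x$, where $T_x$ is the life span of the orbit of $x$. Thus these segments follow the whole forward orbit of $x$ before they end on $L$. In place of any condition at infinity on $G$, we consider the following condition on connecting segments alone.
\begin{enumerate}
\item[(BD)] Each point of $Q$ has a neighborhood $O$ such that the connecting segments starting in $O$ lie in one bounded set.
\end{enumerate}

\begin{theorem}\label{t1}
Let $G$ be asymptotically compact in $H$. Suppose that a closed set $L\subset N\sm E$ links $Q$ for some $S\subset Q\cap E$.
\begin{enumerate}
\item[$(1)$] $Q$ contains a threshold point $x$. Its forward orbit lies in $H$. Either this orbit is unbounded, or $\omega(x)$ is a nonempty compact invariant set.
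\item[$(2)$] If {\rm(BD)} holds, then there are a nonempty compact connected invariant set $K\subset H$ and a solution $\gamma:(-\infty,0]\to N\sm E$ such that
$$\emptyset\ne\omega(x)\subset K,\qquad \emptyset\ne\alpha(\gamma)\subset K,\qquad \gamma(0)\in L.$$
\end{enumerate}
\end{theorem}

The hypotheses of Theorem A imply (BD). So Theorem \ref{t1} has weaker hypotheses and a stronger conclusion. Condition (BD) also holds for systems that keep bounded sets bounded, and for systems such as the one in Section 6, which blow up and are not stable at infinity. The unbounded case in (1) cannot be omitted, even for compact $Q$ and $L$ (Example \ref{ex1}).

The proof uses no quotient flows and no Lyapunov functions. It selects a continuous stopping time by a partition of unity, as in Michael's selection theorem. Threshold points are related to the prolongational limit sets of \cite{BS}. For a ray of initial data of a parabolic equation they are familiar from Ni, Sacks and Tavantzis \cite{NST}.

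Our second theorem measures the instability produced by a linking. In the usual geometries $L$ belongs to a $k$-parameter family of linking sets, where $k=\dim Q$. These are the spheres around a local minimum in the mountain pass geometry, and the translates of a subspace of codimension $k$ in the saddle geometry.

\begin{theorem}\label{t2}
Let $X$ be a Banach space, and let $G$ be $C^1$ in the initial value and asymptotically compact in $H$. Let $Q\subset W$ be a $C^1$ image of a compact subset of $\R^k$, and let $\psi:X\to\R^k$ be Lipschitz. Suppose that, for each $z$ in a set of positive Lebesgue measure, some set $L_z\subset\psi^{-1}(z)$ satisfies with $Q$ all hypotheses of Theorem \ref{t1}, including {\rm(BD)}. Then $G$ has an ergodic invariant probability measure, with compact support in $H$, whose Lyapunov exponents satisfy
\begin{equation}\label{ind}
\lambda_1+\dots+\lambda_k\ge0.
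\end{equation}
\end{theorem}

The precise smoothness assumption is in Section 5. There we prove the result for skew-product semiflows, and find such a measure over every ergodic measure of the base.

For gradient flows, the estimate of Lazer and Solimini \cite{LS} gives, under a (co)homological linking, a critical point with $\lambda_k\ge0$. Example \ref{ex2} shows that this is false for general flows and that equality can occur in \eqref{ind}. Volume contraction has long been used to bound the dimension of attractors \cite{DO}, and area arguments to exclude closed orbits and to bound that dimension from below \cite{LM,Smi}. We combine an argument of the latter kind with the construction of measures for subadditive cocycles in \cite{Sch,SS}. We are not aware of an earlier index estimate of this kind for linking theorems of non-gradient semiflows.

As an application we consider the system
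$$\partial_tu_i-\Delta u_i=a_i(x,t)u_i^p+b_i(x,t,u)u_i,\qquad i=1,\dots,k,$$
with Dirichlet boundary conditions and recurrent coefficients, in the full subcritical range of $p$. The coupling need be neither variational nor cooperative. We obtain a recurrent solution with all components positive, and an ergodic measure on positive states that satisfies \eqref{ind}. Periodic solutions of related problems have been found by means of Liouville theorems and topological degree; see \cite{BPQ,Q16}. Our a priori bound comes from Liouville theorems in the same way, and the main new information is \eqref{ind}.

\section{Preliminaries}

Throughout, $(X,d)$ is a metric space. It need not be complete.

\subsection{Local semiflows}

A {\em local semiflow} on $X$ is a continuous map $(t,x)\mapsto G(t)x$, defined on an open set $\{(t,x):0\le t<T_x\}\subset\R^+\times X$ with $T_x\in(0,\infty]$, such that $G(0)x=x$, $T_{G(s)x}=T_x-s$ and $G(t)G(s)x=G(t+s)x$. A {\em segment} is a set $G([0,t])x$, and this notation always implies $t<T_x$. If $t<T_x$ and $x_n\to x$, then $G(\cdot)x_n\to G(\cdot)x$ uniformly on $[0,t]$.

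A {\em solution} on an interval is a map $\gamma$ with $\gamma(t)=G(t-s)\gamma(s)$ for $s\le t$. It is {\em full} if the interval is $\R$. A set $K$ is {\em invariant} if $T_x=\infty$ on $K$ and $G(t)K=K$ for all $t\ge0$. The limit sets $\omega(x)$, $\omega(\gamma)$ and $\alpha(\gamma)$ have their usual meaning.

Following \cite{Ryb}, a set $B$ is {\em strongly admissible} if
\begin{enumerate}
\item[(i)] $G([0,T_x))x\subset B$ implies $T_x=\infty$; and
\item[(ii)] $G(t_n)x_n$ has a convergent subsequence whenever $G([0,t_n])x_n\subset B$ and $t_n\to\infty$.
\end{enumerate}
A forward orbit in a closed strongly admissible set is global and precompact, so its $\omega$-limit set is nonempty, compact and invariant.

As in \cite{LSS}, $G$ is {\em asymptotically compact in $H$} if all bounded subsets of $H$ are strongly admissible. It is {\em stable at infinity in $H$} if for each bounded $B_0$ there is a bounded $B_1$ such that no orbit starting in $H\sm B_1$ meets $B_0$ before its time of escape from $H$.

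\begin{lemma}\label{l21}
Let $B$ be closed and strongly admissible.
\begin{enumerate}
\item[$(1)$] If $G([0,t_n])x_n\subset B$, $x_n\to x$ and $t_n\to t<\infty$, then $t<T_x$, $G([0,t])x\subset B$ and $G(t_n)x_n\to G(t)x$.
\item[$(2)$] The union of any family of segments in $B$ that start in a fixed compact set is precompact.
\end{enumerate}
\end{lemma}

\pf{Proof} (1) For $s<\min\{t,T_x\}$ we have $G(s)x=\lim G(s)x_n\in B$. If $T_x\le t$, this contradicts (i). Hence $t<T_x$, and the rest follows by continuity.

(2) Take points $G(s_n)x_n$ of the union. Along a subsequence, $x_n$ converges and $s_n\to s\in[0,\infty]$. Apply (1) if $s<\infty$, and (ii) if $s=\infty$. \eop

\subsection{Wa\.zewski pairs}

Let $N,E$ be closed sets. Put $\tau(x)=0$ for $x\in E$, and
$$\tau(x)=\sup\{t:\ G([0,t])x\subset N\sm E\},\qquad x\in N\sm E.$$

\begin{definition}{\rm\cite{LSS}}
$(N,E)$ is a Wa\.zewski pair if the following hold.
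\begin{enumerate}
\item[{\rm(W1)}] If $x\in E$ and $G([0,t])x\subset N$, then $G([0,t])x\subset E$.
\item[{\rm(W2)}] If $x\in N\sm E$ and $\tau(x)<T_x$, then $G(\tau(x))x\in E$.
\end{enumerate}
\end{definition}

From now on $(N,E)$ is a Wa\.zewski pair, $H=\ol{N\sm E}$ and $W=N\cup E$.

\begin{lemma}\label{l22}
\begin{enumerate}
\item[$(1)$] Let $x\in W$ and $t<T_x$. Then $t<\tau(x)$ if and only if $G([0,t])x\cap E=\emptyset$. In particular $\tau>0$ on $N\sm E$, and $\tau$ is lower semicontinuous on $W$.
\item[$(2)$] Suppose $x_n\in W$, $t_n<\tau(x_n)$, $x_n\to x$ and $t_n\to t<T_x$. If $G(t)x\notin E$, then $t<\tau(x)$.
\end{enumerate}
\end{lemma}

\pf{Proof} (1) If $t<\tau(x)$, the segment lies in $N\sm E$. If $t\ge\tau(x)$, it contains $G(\tau(x))x$, which is in $E$. A segment that misses the closed set $E$ still misses it after a small change of the initial point. This gives lower semicontinuity.

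(2) By continuity, $G([0,t])x\subset H\subset N$. If this segment met $E$, then (W1) would give $G(t)x\in E$. Now use (1). \eop

\section{Connecting Segments and Threshold Points}

No compactness or boundedness is assumed in this section.

\subsection{The threshold principle}

Let $Q\subset W$, and let $L\subset N\sm E$ be closed in $X$. For $x\in W$ put
$$J(x)=\{t\in[0,\tau(x)):\ G(t)x\in L\}.$$
The connecting segments are the sets $G([0,t])x$ with $x\in Q$ and $t\in J(x)$. We use the following linking hypothesis.
\begin{enumerate}
\item[(LK)] There is a set $S\subset Q$, with $J(x)=\emptyset$ for all $x\in\ol S\cap Q$, such that $L$ links $Q$ with respect to the family $\Gamma$ in \eqref{Gam}.
\end{enumerate}
The requirement on $J$ is automatic when $S\subset E$.

\begin{theorem}\label{t31}
Assume {\rm(LK)}, and let $T\in(0,\infty]$. Then there are points $x,x_n\in Q$ and times $t_n\in J(x_n)$ such that
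\begin{equation}\label{thr}
x_n\to x,\qquad t_n\le T,\qquad \liminf_{n\to\infty}t_n\ge\min\{T,T_x\}.
\end{equation}
In particular, taking $T=\infty$, the set $Q$ contains a threshold point.
\end{theorem}

\begin{remark}\rm
The proof uses only maps of the form $h(y)=G(s(y))y$. So $\Gamma$ may be replaced by any smaller family containing them, for instance by the maps homotopic to the inclusion relative to $S$. The choice $N=X$, $E=\emptyset$ is allowed. It gives a statement in which no Wa\.zewski pair appears.
\end{remark}

\subsection{The proof of Theorem \ref{t31}}

Suppose that no such points and times exist. We construct a map $h\in\Gamma$ whose image misses $L$. Write $J_T(y)=J(y)\cap[0,T]$.

\step{1} Admissible stopping times.

For $y\in Q\cap(E\cup S)$ let $I(y)=\{0\}$. For all other $y\in Q$ let
$$I(y)=\{s\in[0,\tau(y)):\ s\le T,\ \mbox{and } s>t\mbox{ for every }t\in J_T(y)\}.$$
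Each $I(y)$ is convex. Moreover,
\begin{equation}\label{avoid}
s\in I(y)\ \Longrightarrow\ s<T_y\ \mbox{ and }\ G(s)y\in W\sm L.
\end{equation}
For $y\in E$ this holds because $L\cap E=\emptyset$. For $y\in S\sm E$ it holds because $\tau(y)>0$ and $J(y)=\emptyset$. For the remaining $y$ it follows from $s\notin J_T(y)$.

\step{2} Each $x\in Q$ has an open neighborhood $O_x$ in $Q$ and a number $s_x$ such that $s_x\in I(y)$ for all $y\in O_x$.

If $J_T(y)=\emptyset$ for all $y\in Q$ near $x$, take $s_x=0$. Otherwise define
$$\ell=\inf_{\ve>0}\ \sup\{t:\ t\in J_T(y),\ y\in Q,\ d(y,x)<\ve\}\in[0,\infty].$$
Choose $x_n\in Q$ and $t_n\in J_T(x_n)$ with $x_n\to x$ and $t_n\to\ell$. Since \eqref{thr} fails, $\ell<\min\{T,T_x\}$. Therefore $G(\ell)x=\lim G(t_n)x_n\in L$. By Lemma \ref{l22}(2), $\ell<\tau(x)$. Thus $\ell\in J(x)$, and so $x\notin E\cup\ol S$.

Fix $s_x$ with $\ell<s_x<\min\{T,\tau(x)\}$. Let $y\in Q$ be close to $x$. Then $y\notin E\cup S$. We have $\tau(y)>s_x$ by lower semicontinuity, and all elements of $J_T(y)$ are less than $s_x$ by the definition of $\ell$. Hence $s_x\in I(y)$.

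\step{3} Patching.

The metric space $Q$ has a locally finite partition of unity $\{\chi_i\}$ with $\mathrm{supp}\,\chi_i\subset O_{x_i}$ for suitable points $x_i$. The function $s(y)=\sum_i\chi_i(y)s_{x_i}$ is continuous, and $s(y)\in I(y)$ by convexity. In particular $s=0$ on $S$. By \eqref{avoid}, the map $h(y)=G(s(y))y$ belongs to $\Gamma$ and $h(Q)\cap L=\emptyset$. This contradicts (LK). \eop

\section{Linking and Mountain Pass Theorems}

\subsection{Linking theorems}

The next result contains Theorem \ref{t1}.

\begin{theorem}\label{t41}
Let $G$ be asymptotically compact in $H$, and assume {\rm(LK)}. Then conclusions $(1)$ and $(2)$ of Theorem \ref{t1} hold. The set $K$ lies in the closure of the union of the connecting segments.
\end{theorem}

\pf{Proof} Let $x,x_n,t_n$ be given by Theorem \ref{t31} with $T=\infty$. For $t<T_x$ we have $t<t_n$ for large $n$, so
\begin{equation}\label{shadow}
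G(t)x=\lim_{n\to\infty}G(t)x_n\in H.
\end{equation}
If the orbit of $x$ is bounded, its closure is strongly admissible. This proves (1).

Now assume (BD). After discarding finitely many terms, all segments $G([0,t_n])x_n$ lie in a bounded subset of $H$. By Lemma \ref{l21}(2), the closure $K_0$ of their union is compact. It is also strongly admissible. By \eqref{shadow} the orbit of $x$ lies in $K_0$. Hence $T_x=\infty$ and $t_n\to\infty$.

\step{1} The solution $\gamma$.

By a diagonal argument we may assume that $G(t_n-j)x_n\to y_j$ for every integer $j\ge0$. Lemma \ref{l21}(1) shows that $T_{y_j}>j$ and
$$\gamma(s):=\lim_{n\to\infty}G(t_n+s)x_n=G(j+s)y_j,\qquad -j\le s\le0.$$
So $\gamma$ is a solution on $(-\infty,0]$ in $K_0$, and $\gamma(0)\in L$. Since $\gamma(0)\notin E$, (W1) shows that $\gamma$ does not meet $E$.

\step{2} The set $K$.

For fixed $j$ and large $n$, the set $G([j,t_n-j])x_n$ is a compact connected subset of $K_0$. Passing to a further diagonal subsequence, we may assume that for each $j$ these sets converge in the Hausdorff metric to a compact connected set $C_j$. The sets $C_j$ decrease. Hence $K=\bigcap_jC_j$ is nonempty, compact and connected. For $s\ge j$, both $G(s)x$ and $\gamma(-s)$ lie in $C_j$. Therefore $\omega(x)$ and $\alpha(\gamma)$, which are nonempty by compactness of $K_0$, lie in $K$.

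A point $y$ belongs to $K$ if and only if $y=\lim_iG(s_i)x_{n_i}$ for some sequences with $n_i\to\infty$, $s_i\to\infty$ and $t_{n_i}-s_i\to\infty$. Let $t>0$. Replacing $s_i$ by $s_i+t$ and using Lemma \ref{l21}(1), we get $T_y>t$ and $G(t)y\in K$. Any accumulation point $y'$ of $G(s_i-t)x_{n_i}$ lies in $K$, and $G(t)y'=y$ by the same lemma. Thus $K$ is invariant. \eop

\begin{proposition}\label{p42}
Each of the following conditions implies {\rm(BD)}.
\begin{enumerate}
\item[$(1)$] $L$ is bounded, and $G$ is stable at infinity in $H$.
\item[$(2)$] $L$ is bounded, and for each bounded $B$ the segments in $N\sm E$ with both ends in $B$ lie in one bounded set.
\item[$(3)$] For each bounded $B$, the segments in $N\sm E$ that start in $B$ lie in one bounded set.
\end{enumerate}
\end{proposition}

\pf{Proof} In case (1), take $B_0=L$ in the definition of stability at infinity. Every point $y$ with $J(y)\ne\emptyset$ then lies in $B_1$, and connecting segments consist of such points. In case (2) take $B=O\cup L$, and in case (3) take $B=O$, where $O$ is a ball around the given point of $Q$. \eop

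\begin{remark}\rm
Theorem A follows from Theorem \ref{t41} and Proposition \ref{p42}(1). The other two linking theorems of \cite{LSS} follow as well. In \cite[Theorem 4.2]{LSS}, $H$ is strongly admissible, so the threshold orbit is precompact. In \cite[Theorem 4.4]{LSS}, condition (1) above holds, and for each bounded $B\subset H$ a linking with $S\subset E\cup(H\sm B)$ is available. Take for $B$ the $1$-neighborhood in $H$ of the bounded set $\{y:J(y)\ne\emptyset\}$. Then (LK) holds.
\end{remark}

\begin{remark}\rm
Theorem \ref{t41} shows that the set $W^u$ of end points of precompact solutions $(-\infty,0]\to N\sm E$ meets every $L$ satisfying (LK) and (BD). Suppose that $\psi:X\to\R^k$ is Lipschitz, and that $\psi^{-1}(z)$ contains such an $L$ for each $z$ in a set $U$ of positive measure. Then $\psi(W^u)\supset U$. Hence $W^u$ has positive $k$-dimensional Hausdorff measure. This needs no smoothness and no restriction on $Q$.
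\end{remark}

The following example shows that stability at infinity cannot simply be deleted from Theorem A.

\begin{example}\label{ex1}\rm
Give $X=\R^2\sm\{0\}$ the complete metric $|x-y|+\big||x|^{-1}-|y|^{-1}\big|$. Its bounded sets are precompact, so the flow $\dot x_1=x_1$, $\dot x_2=-x_2$ is asymptotically compact. Let
$$N=X\cap([0,2]\times[0,1]),\qquad E=\{x\in N:\ x_1=0\mbox{ or }x_1=2\}.$$
This is a Wa\.zewski pair. The compact set $L=\{1\}\times[0,1]$ links $Q=[0,2]\times\{1\}$, where $S$ consists of the end points of $Q$. Every orbit in $N$ either leaves $N$ or tends to the deleted origin. So $H=N$ contains no nonempty compact invariant set. The threshold point is $(0,1)$, and its orbit is unbounded.
\end{example}

\subsection{A mountain pass theorem}

An {\em attractor} is a nonempty compact invariant set $\cA$ that attracts a neighborhood of itself. It is Lyapunov stable, and its region of attraction $\cR(\cA)$ is open; see \cite[Section 2.3]{LSS}.

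\begin{theorem}\label{t46}
Let $G$ be asymptotically compact in $H$, let $\cA\subset N\sm E$ be an attractor, and let $Q\subset W$ be a connected set meeting both $\cA$ and $E$. Suppose that the forward orbits which start in $Q\cap\cR(\cA)$ and stay in $N\sm E$ lie in one bounded set.

Then there are a nonempty compact connected invariant set $K\subset H\cap\partial\cR(\cA)$, a point $x\in Q$ with $\emptyset\ne\omega(x)\subset K$, and a full solution $\gamma$ in $N\sm E$ with $\emptyset\ne\alpha(\gamma)\subset K$ and $\omega(\gamma)\subset\cA$.
\end{theorem}

The boundedness assumption holds if $G$ is stable at infinity in $H$, since the orbits concerned enter a bounded neighborhood of $\cA$. So this improves \cite[Theorem 1.2]{LSS}.

\pf{Proof} By stability there is $\ve>0$ such that each $y$ with $d(y,\cA)\le\ve$ lies in $\cR(\cA)$ and has a forward orbit that misses $E$. Put
$$L=\{y\in N:\ d(y,\cA)=\ve\},\qquad S=\{x_0,x_1\},$$
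where $x_0\in Q\cap\cA$ and $x_1\in Q\cap E$. Then $J(x_0)=J(x_1)=\emptyset$. For $h\in\Gamma$, the connected set $h(Q)\subset W$ contains $x_0$ and $x_1$, so it meets $L$. This is (LK). Each connecting segment continues to a forward orbit in $N\sm E$ that is attracted by $\cA$. This gives (BD).

Take $K$, $x$ and $\gamma$ from Theorem \ref{t41}, and continue $\gamma$ forward from $\gamma(0)\in L$. The connecting segments lie in $\cR(\cA)$, so $K\subset\ol{\cR(\cA)}$. They end on $L$, so by stability they all avoid a fixed neighborhood of $\cA$. Hence $K\cap\cA=\emptyset$. Since $K$ is compact and invariant, $K\cap\cR(\cA)=\emptyset$. \eop

\section{An Index Estimate for Differentiable Semiflows}

\subsection{The setting and the main result}

Let $\theta_t$ be a continuous flow on a compact metric space $\Sigma$, and let $V$ be a real Banach space with $\dim V\ge k$. In this section $X=\Sigma\times V$ and
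$$G(t)(\sigma,u)=(\theta_t\sigma,\varphi(t,\sigma,u)).$$
The autonomous case is the one where $\Sigma$ is a point. We assume the following.
\begin{enumerate}
\item[(DF)] For each $t>0$, the Fr\'echet derivative $A_t(x)=D_u\varphi(t,x)$ exists and is norm continuous in $x$ on $\{x:T_x>t\}$. Moreover, $\|A_t(x)\|$ is bounded on compact subsets of the domain of $G$.
\end{enumerate}

For $v_1,\dots,v_k\in V$ and a bounded operator $A$ on $V$, define
\begin{align*}
|v_1\wedge\dots\wedge v_k|&=\sup\{|\det(f_i(v_j))|:\ f_i\in V^*,\ \|f_i\|\le1\},\\
D_k(A)&=\sup\{|Av_1\wedge\dots\wedge Av_k|:\ |v_1\wedge\dots\wedge v_k|=1\}.
\end{align*}
Then $D_k(AB)\le D_k(A)D_k(B)$. Since the determinant is multilinear in the $f_i$, we also have $D_k(A)\le\|A\|^k$ and
$$|D_k(A)-D_k(B)|\le k\,\|A-B\|\max\{\|A\|,\|B\|\}^{k-1}.$$
Hence $g_t(x)=\log D_k(A_t(x))$ is continuous in $x$ with values in $[-\infty,\infty)$. By the chain rule,
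\begin{equation}\label{sub}
g_{s+t}(x)\le g_s(x)+g_t(G(s)x).
\end{equation}
For an invariant probability measure $m$ with compact support, put
\begin{equation}\label{Lam}
\Lambda_k(m)=\lim_{r\to\infty}\frac1r\int g_r\,dm=\inf_{r\ge1}\frac1r\int g_r\,dm,
\end{equation}
where $r$ runs through the integers.

If $m$ is ergodic, then $\Lambda_k(m)=\lambda_1+\dots+\lambda_k$, the sum of the first $k$ Lyapunov exponents counted with multiplicity. Indeed, by John's theorem $D_k$ agrees with the maximal $k$-volume growth in \cite{Blu} up to factors depending only on $k$. The exponents are the successive differences of these growth rates \cite[Theorem 1.3]{Blu}. Our proofs use only the definition \eqref{Lam}.

Let $P\subset\R^k$ be compact, and let $q$ be a $C^1$ map from a neighborhood of $P$ into $V$. Suppose that $Q_\sigma:=\{\sigma\}\times q(P)\subset W$ for all $\sigma\in\Sigma$. The following result contains Theorem \ref{t2}.

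\begin{theorem}\label{t51}
Let $G$ satisfy {\rm(DF)} and be asymptotically compact in $H$. Let $\psi:V\to\R^k$ be Lipschitz, and let $U\subset\R^k$ have positive Lebesgue measure. Suppose that for each $z\in U$ there is a closed set
$$L_z\subset(N\sm E)\cap(\Sigma\times\psi^{-1}(z))$$
such that $L_z$ and $Q_\sigma$ satisfy {\rm(LK)} and {\rm(BD)} for every $\sigma\in\Sigma$.

Then for every ergodic probability measure $\nu$ of $\theta$ there is an ergodic invariant probability measure $m$ of $G$ that projects onto $\nu$ and satisfies $\Lambda_k(m)\ge0$. Its support is a compact invariant subset of $H$.
\end{theorem}

\subsection{The proof of the main result}

By Birkhoff's ergodic theorem we can fix $\sigma\in\Sigma$ with
\begin{equation}\label{gen}
\frac1T\int_0^T\delta_{\theta_t\sigma}\,dt\to\nu\quad\mbox{weakly as }T\to\infty.
\end{equation}
Write $Q=Q_\sigma$, and let $|\cdot|$ denote outer Lebesgue measure on $\R^k$.

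\step{1} Connecting segments of prescribed length.

Since $Q$ is compact, (BD) bounds the connecting segments from $Q$ to $L_z$ for each $z\in U$. By countable subadditivity there is a set $U'\subset U$ with $|U'|>0$ on which the bound is uniform. Let $K_0$ be the closure of the union of all connecting segments from $Q$ to the sets $L_z$, $z\in U'$. By Lemma \ref{l21}(2), $K_0$ is a compact subset of $H$. For $r\ge0$ put
$$K_r=\{x:\ G([0,r])x\subset K_0\}.$$
By Lemma \ref{l21}(1), each $K_r$ is compact. For the same reason $\{(t,x):0\le t\le r,\ x\in K_t\}$ is a compact subset of the domain of $G$. So by (DF) there are finite constants $C_r$ with
\begin{equation}\label{Cr}
g_t\le C_r\quad\mbox{on }K_t,\qquad0\le t\le r.
\end{equation}

Let $0<T<\infty$ and $z\in U'$. Take $x,x_n,t_n$ from Theorem \ref{t31} with $L=L_z$. We may assume that $t_n\to t\le T$. Lemma \ref{l21}(1) gives $t<T_x$, and then \eqref{thr} forces $t=T$. Therefore
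\begin{equation}\label{exact}
x\in Q\cap K_T,\qquad G(T)x\in L_z.
\end{equation}

\step{2} There is a constant $c_0$ such that, for each $T>0$, some $x_T\in Q\cap K_T$ satisfies $g_T(x_T)\ge-c_0$.

Let $P_T=\{y\in P:(\sigma,q(y))\in K_T\}$, a compact set. The map $F(y)=\varphi(T,\sigma,q(y))$ is $C^1$ near $P_T$, so $\psi\circ F$ is locally Lipschitz there. By \eqref{exact}, $\psi(F(P_T))\supset U'$. Rademacher's theorem and the area formula give
\begin{equation}\label{area}
|U'|\le\int_{P_T}|\det D(\psi\circ F)(y)|\,dy.
\end{equation}

Let $c$ be a Lipschitz constant of $\psi$, and let $y$ be a point where $\psi\circ F$ is differentiable. For each component $\psi_i$ and each $\xi\in\R^k$,
$$|D(\psi_i\circ F)(y)\xi|\le c\,\|DF(y)\xi\|.$$
By the Hahn--Banach theorem, $D(\psi_i\circ F)(y)=f_i\circ DF(y)$ for some $f_i\in V^*$ with $\|f_i\|\le c$. Consequently
\begin{align*}
|\det D(\psi\circ F)(y)|&\le c^k\,|\partial_1F(y)\wedge\dots\wedge\partial_kF(y)|\\
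&\le c^k\,e^{g_T(\sigma,q(y))}\,|\partial_1q(y)\wedge\dots\wedge\partial_kq(y)|.
\end{align*}
The last factor is bounded on $P$. So \eqref{area} yields $|U'|\le C\max_{Q\cap K_T}e^{g_T}$ with $C$ independent of $T$. This proves the claim.

\step{3} An invariant measure with $\Lambda_k\ge0$.

For $0\le r<T$ put
$$m_{T,r}=\frac1T\int_0^{T-r}\delta_{G(t)x_T}\,dt.$$
This measure is carried by $K_r$. Along some sequence $T\to\infty$, the probability measures $m_{T,0}$ converge weakly on $K_0$ to a probability measure $m$. The difference $m_{T,0}-m_{T,r}$ has mass $r/T$. Hence, for each fixed $r$, the measure $m$ is carried by $K_r$ and $m_{T,r}\to m$ weakly on $K_r$. Thus $m$ is carried by the compact positively invariant set $K_\infty=\bigcap_rK_r$.

For $f\in C(K_0)$ we have $f\circ G(r)\in C(K_r)$ and
$$\Big|\int f\circ G(r)\,dm_{T,r}-\int f\,dm_{T,0}\Big|\le\frac rT\max|f|.$$
So $m$ is invariant. By \eqref{gen} it projects onto $\nu$.

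Fix an integer $r\ge1$, and let $T\ge2r$ and $0\le s<r$. Cut $[0,T]$ at the points $s,s+r,s+2r,\dots$. The first and the last piece have length less than $r$. By \eqref{sub} and \eqref{Cr},
$$-c_0\le g_T(x_T)\le2C_r+\sum_{j\ge0,\ s+jr\le T-r}g_r\big(G(s+jr)x_T\big).$$
Integrating over $s\in[0,r)$ and dividing by $T$, we obtain
$$\int g_r\,dm_{T,r}\ge-\frac rT\,(c_0+2C_r).$$
The function $g_r$ is upper semicontinuous and bounded above on $K_r$. Letting $T\to\infty$ gives $\int g_r\,dm\ge0$. As $r$ is arbitrary, $\Lambda_k(m)\ge0$.

\step{4} Ergodicity.

Let $\cM$ be the set of invariant probability measures on $K_\infty$ that project onto $\nu$. It is nonempty, convex and weakly compact. By \eqref{Lam}, $\Lambda_k$ is affine and upper semicontinuous on $\cM$. Bauer's maximum principle, applied to the convex function $\max\{\Lambda_k,-1\}$, gives an extreme point $m$ of $\cM$ with $\Lambda_k(m)\ge0$.

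Suppose that $m$ is a proper convex combination of two invariant measures. Since $\nu$ is ergodic, both project onto $\nu$, and so both equal $m$. Hence $m$ is ergodic. Finally, its support is compact, so $G(t)\,\mathrm{supp}\,m=\mathrm{supp}\,G(t)_*m=\mathrm{supp}\,m$. \eop

\subsection{Sharpness of the estimate}

\begin{example}\label{ex2}\rm
Let $\Phi(x,y)=\frac12y^2-\frac12x^2+\frac14x^4$, and consider the planar system
$$\dot x=y,\qquad\dot y=x-x^3+\Phi(x,y)\,y.$$
Along orbits, $\dot\Phi=\Phi y^2$. So $N=\R^2$ and $E=\{\Phi\ge1\}$ form a Wa\.zewski pair, and $H=\{\Phi\le1\}$ is compact. Take $Q=H$, $S=\partial H$ and $\psi=\mathrm{id}$. By Brouwer's degree, $L_z=\{z\}$ links $Q$ for each interior point $z$ of $H$. Thus Theorem \ref{t2} applies with $k=2$.

Since $\Phi^2$ is nondecreasing along orbits, each invariant measure in $H$ is supported by full orbits on which $\Phi y=0$. These are the equilibria $(\pm1,0)$ and the orbits in $\{\Phi=0\}$, namely the origin and two homoclinic loops. Hence the only ergodic measures are the Dirac masses at the three equilibria. Their exponents are
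$$(\lambda_1,\lambda_2)=(1,-1)\ \mbox{ at }(0,0),\qquad(\lambda_1,\lambda_2)=(-\tfrac18,-\tfrac18)\ \mbox{ at }(\pm1,0).$$
So no ergodic measure has $\lambda_1+\lambda_2>0$, and none has $\lambda_2\ge0$.
\end{example}

\section{A Superlinear System: Recurrent Coexistence States}

Let $\Omega\subset\R^n$ be a smooth bounded domain, and let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta$. Let $(\Sigma,\theta)$ be a compact minimal flow, for example the hull of a family of almost periodic or recurrent coefficients. For $\sigma\in\Sigma$ we consider
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_tu_i-\Delta u_i=a_i(\theta_t\sigma,x)|u_i|^{p-1}u_i+b_i(\theta_t\sigma,x,u)u_i,\quad&x\in\Omega,\\[1ex]
u_i=0,&x\in\partial\Omega,
\end{array}\right.
\end{equation}
where $u=(u_1,\dots,u_k)$. We make the following assumptions.
\begin{enumerate}
\item[(S1)] $p>1$ and $(n-2)p<n+2$.
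\item[(S2)] $a_i\in C(\Sigma\times\ol\Omega)$ and $0<\underline a\le a_i\le\ol a$.
\item[(S3)] $b_i$ and $D_ub_i$ are continuous on $\Sigma\times\ol\Omega\times\R^k$. Moreover, $|b_i|\le b^*$ and $b_i\le\beta$, where $0\le\beta<\mu_1$.
\end{enumerate}

\subsection{The setting and the main result}

Let $V=C_0(\Omega)^k$, the continuous maps $\ol\Omega\to\R^k$ vanishing on $\partial\Omega$, with norm $\|u\|=\max_i\|u_i\|_\infty$. The nonlinearity in \eqref{sys} and its derivative in $u$ are continuous on $\Sigma\times V$ and bounded on bounded sets. The heat semigroup on $V$ is compact. By the standard theory \cite{Hen,QS}, the mild solutions of \eqref{sys} define an asymptotically compact skew-product local semiflow $G$ on $\Sigma\times V$. Gronwall's inequality for the linearized equation gives (DF). Each component solves a linear equation with a locally bounded potential, so the cone $V_+$ of nonnegative functions is positively invariant.

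A function in $C(\R,V)$ is {\em recurrent} if the closure of its translates in the compact-open topology is a compact minimal set of the translation flow.

\begin{theorem}\label{t61}
Assume {\rm(S1)--(S3)}.
\begin{enumerate}
\item[$(1)$] For each $\sigma\in\Sigma$, system \eqref{sys} has a recurrent full solution with $u_i>0$ in $\Omega\times\R$ and $\inf_t\|u_i(t)\|_\infty>0$ for all $i$.
\item[$(2)$] Over each ergodic measure of $\theta$ there is an ergodic measure of $G$ with $\lambda_1+\dots+\lambda_k\ge0$. Its support is compact and consists of states whose components are all positive.
\end{enumerate}
\end{theorem}

\subsection{The Wa\.zewski pair and the linking}

Fix $\beta'\in(\beta,\mu_1)$. Let $\zeta$ solve $-\Delta\zeta=\beta'\zeta$ in $\Omega$ with $\zeta=1$ on $\partial\Omega$. By the maximum principle, $1\le\zeta\le Z:=\max\zeta$. Let $\phi>0$ be the first eigenfunction, normalized by $\int_\Omega\phi=1$. Put
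$$\psi_i(u)=\|u_i/\zeta\|_\infty,\qquad y_i(u)=\int_\Omega u_i\phi\,dx.$$
Then $\psi=(\psi_1,\dots,\psi_k)$ is Lipschitz, and $y_i(u)\le\|u_i\|_\infty\le Z\psi_i(u)$. Choose $\rho,R>0$ with
$$\ol a(Z\rho)^{p-1}\le\beta'-\beta,\qquad R\ge12Z\rho,\qquad\underline aR^{p-1}>\mu_1+b^*.$$

\begin{lemma}\label{l62}
For each $i$ and each $c\in(0,\rho]$, the subsets $\{\psi_i\le c\}$ and $\{y_i\ge R\}$ of $\Sigma\times V_+$ are positively invariant.
\end{lemma}

\pf{Proof} Regard $b_i(\theta_t\sigma,x,u(x,t))$ as a given coefficient in the scalar equation for $u_i$. Since
$$-\Delta(c\zeta)=\beta'c\zeta\ge\ol a(c\zeta)^p+\beta c\zeta,$$
the function $c\zeta$ is a supersolution. This gives the first assertion. Testing the equation with $\phi$ and using Jensen's inequality, we get $\dot y_i\ge\underline ay_i^p-(\mu_1+b^*)y_i$. The right side is positive for $y_i\ge R$. \eop

Define $N=\Sigma\times V_+$ and
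$$E=\{(\sigma,u)\in N:\ \psi_i(u)\le\rho/2\ \mbox{ or }\ y_i(u)\ge R\ \mbox{ for some }i\}.$$
Both sets are closed and positively invariant, so $(N,E)$ is a Wa\.zewski pair. For $z\in U=(\rho/2,\rho)^k$ let
$$L_z=\{(\sigma,u)\in N:\ \psi(u)=z\}.$$
On $L_z$ we have $y_i\le Z\rho<R$, so $L_z\subset N\sm E$. Finally, put
$$s^*=R\Big/\int_\Omega\phi^2,\qquad P=[0,s^*]^k,\qquad q(s)=(s_1\phi,\dots,s_k\phi),$$
and $Q_\sigma=\{\sigma\}\times q(P)$.

\begin{lemma}\label{l63}
$L_z$ and $Q_\sigma$ satisfy {\rm(LK)} for all $z\in U$ and $\sigma\in\Sigma$.
\end{lemma}

\pf{Proof} Let $S=\{\sigma\}\times q(\partial P)$. On the face $s_i=0$ we have $\psi_i(q(s))=0$. On the face $s_i=s^*$ we have $y_i(q(s))=R$, and so $\psi_i(q(s))>\rho$. Thus $S\subset E$. Let $h\in\Gamma$, and let $h_V$ be its $V$-component. The function $\psi_i(h_V(\sigma,q(s)))-z_i$ has opposite signs on these two faces. By the Poincar\'e--Miranda theorem, these $k$ functions have a common zero in $P$. Hence $h(Q_\sigma)$ meets $L_z$. \eop

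\subsection{Boundedness of the connecting segments}

We use the Liouville theorems of Quittner \cite[Theorems 1 and 3]{Q21}. Under (S1), the equation $v_t-\Delta v=v^p$ has no positive classical solution on $\R^n\times\R$. It also has no nontrivial nonnegative classical solution on $\R^n_+\times\R$ that vanishes on the boundary. The rescaling argument below is the standard one; see \cite{QS}.

\begin{lemma}\label{l64}
$L_z$ and $Q_\sigma$ satisfy {\rm(BD)} for all $z\in U$ and $\sigma\in\Sigma$.
\end{lemma}

\pf{Proof} Otherwise there are solutions $u^j$ of \eqref{sys} and times $t_j$ with
$$u^j(0)\in q(P),\qquad\psi(u^j(t_j))=z,\qquad M_j:=\max_{0\le t\le t_j}\|u^j(t)\|\to\infty.$$
By Lemma \ref{l62}, $u^j$ is global and $\|u^j(t)\|\le Z\rho$ for $t\ge t_j$. So for large $j$ we have $\|u^j(t)\|\le M_j$ for all $t\ge0$. Along a subsequence, $M_j=u^j_i(x_j,s_j)$ with a fixed index $i$. The initial values are bounded, so comparison with the equation $\dot M=\ol aM^p+b^*M$ gives $s_j\ge t_0$ for some $t_0>0$ and all large $j$.

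Set $\ve_j=M_j^{-(p-1)/2}$ and
$$v_j(\xi,s)=M_j^{-1}u^j_i(x_j+\ve_j\xi,\ s_j+\ve_j^2s),\qquad\xi\in\ve_j^{-1}(\Omega-x_j),\quad s>-t_0\ve_j^{-2}.$$
Then $0\le v_j\le1=v_j(0,0)$, the function $v_j$ vanishes on the lateral boundary, and
$$\partial_sv_j-\Delta v_j=a_i(\theta_{s_j+\ve_j^2s}\sigma,\ x_j+\ve_j\xi)\,v_j^p+O(\ve_j^2).$$
We may assume that $(\theta_{s_j}\sigma,x_j)$ converges. The coefficient of $v_j^p$ then tends locally uniformly to a constant $a_*>0$.

By interior and boundary parabolic $L^r$ estimates, a subsequence of $v_j$ converges locally uniformly to a bounded classical solution $v\ge0$ of $v_s-\Delta v=a_*v^p$ with $v(0,0)=1$. If $\mathrm{dist}(x_j,\partial\Omega)/\ve_j\to\infty$, then $v$ is defined on $\R^n\times\R$. In this case it is positive, by the strong maximum principle and the uniqueness of bounded solutions. Otherwise, along a further subsequence, $v$ is defined on the product of a half-space with $\R$ and vanishes on the boundary. In both cases $a_*^{1/(p-1)}v$ contradicts the Liouville theorems. \eop

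\begin{remark}\rm
$G$ is not stable at infinity in $H$, so Theorem A does not apply to this pair. To see this, fix $r>\max\{1,n(p-1)/2\}$. Adding thin spikes to a multiple of $\phi$ gives functions $w_0\ge0$ with $\int w_0\phi=R/3$ that are bounded in $L^r$ and unbounded in $L^\infty$. Start every component at $w_0$, and let $w(t)=e^{t\Delta}w_0$. Then $\|w(t)\|_\infty\le Ct^{-n/(2r)}$. Hence there is $t_1>0$, independent of $w_0$, such that on $[0,t_1]$
$$\kappa(t):=\int_0^t\big(\ol a(2\|w(s)\|_\infty)^{p-1}+b^*\big)\,ds\le\log2,\qquad e^{-\mu_1t}\ge\tfrac12.$$
Comparison with $e^{-b^*t}w$ and $e^{\kappa(t)}w$ gives $w/2\le u_i\le2w$ on $[0,t_1]$. So $R/12\le y_i\le2R/3$ and $\psi_i\ge\rho$ on this interval. These orbits start arbitrarily far away and stay in $N\sm E$ up to time $t_1$, when they lie in a fixed bounded set.
\end{remark}

\subsection{The proof of the main result}

\pf{Proof of Theorem \ref{t61}} By Lemmas \ref{l63} and \ref{l64}, Theorems \ref{t41} and \ref{t51} apply. On $H$ we have $\|u_i\|_\infty\ge\psi_i(u)\ge\rho/2$ for all $i$. By the strong maximum principle, all components of a full solution in $H$ are therefore positive. Assertion (2) now follows from Theorem \ref{t51}.

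For (1) we use the standard argument, as in \cite[Section 6.4]{LSS}. Let $K\subset H$ be the compact invariant set of Theorem \ref{t41}. The full solutions of $G$ in $K$ are equicontinuous, because $G$ is uniformly continuous on $[0,1]\times K$. So they form a nonempty compact translation invariant subset of $C(\R,\Sigma\times V)$, which contains a minimal set. The $\Sigma$-components at time $0$ of the elements of this minimal set form a nonempty closed invariant subset of $\Sigma$. This subset is all of $\Sigma$, since $\Sigma$ is minimal. Thus for each $\sigma$ the minimal set has an element $t\mapsto(\theta_t\sigma,u(t))$. The function $u$ solves \eqref{sys}. It is recurrent, because a factor of a minimal flow is minimal. \eop

\begin{remark}\rm
The restriction on $p$ is needed. Let $\Omega$ be a ball, $\Sigma$ a point, $k=1$, $a_1=1$, $b_1=0$, and $(n-2)p\ge n+2$. Lemmas \ref{l62} and \ref{l63} still hold. The system has a strict Lyapunov function, so a nonempty compact invariant set in $H$ would contain a positive equilibrium. Pohozaev's identity excludes this. Hence the threshold orbit of Theorem \ref{t1} is unbounded, as was found for this equation in \cite{NST}.
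\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BPQ} T. Bartsch, P. Pol\'a\v cik and P. Quittner, Liouville-type theorems and asymptotic behavior of nodal radial solutions of semilinear heat equations, {\em J. Eur. Math. Soc.} 13 (2011), 219--247.

\bibitem{BS} N.P. Bhatia and G.P. Szeg\H o, {\em Stability Theory of Dynamical Systems}, Springer, 1970.

\bibitem{Blu} A. Blumenthal, A volume-based approach to the multiplicative ergodic theorem on Banach spaces, {\em Discrete Contin. Dyn. Syst.} 36 (2016), 2377--2403; arXiv:1502.06554.

\bibitem{Con} C. Conley, {\em Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{DO} A. Douady and J. Oesterl\'e, Dimension de Hausdorff des attracteurs, {\em C. R. Acad. Sci. Paris} 290 (1980), 1135--1138.

\bibitem{Gho} N. Ghoussoub, {\em Duality and Perturbation Methods in Critical Point Theory}, Cambridge Univ. Press, 1993.

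\bibitem{Hell} J. Hell, Conley index at infinity, arXiv:1103.5335.

\bibitem{Hen} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{LS} A.C. Lazer and S. Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, {\em Nonlinear Anal.} 12 (1988), 761--775.

\bibitem{LSS} D. Li, G. Shi and X. Song, A linking theory for dynamical systems with applications to PDEs (also titled Linking theorems of local semiflows on complete metric spaces), arXiv:1312.1868.

\bibitem{LM} M.Y. Li and J.S. Muldowney, Lower bounds for the Hausdorff dimension of attractors, {\em J. Dynam. Differential Equations} 7 (1995), 457--469.

\bibitem{NST} W.-M. Ni, P.E. Sacks and J. Tavantzis, On the asymptotic behavior of solutions of certain quasilinear parabolic equations, {\em J. Differential Equations} 54 (1984), 97--120.

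\bibitem{Q16} P. Quittner, Liouville theorems, universal estimates and periodic solutions for cooperative parabolic Lotka--Volterra systems, arXiv:1504.07031.

\bibitem{Q21} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, {\em Duke Math. J.} 170 (2021), 1113--1136; arXiv:2003.13223.

\bibitem{QS} P. Quittner and Ph. Souplet, {\em Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{Ryb} K.P. Rybakowski, {\em The Homotopy Index and Partial Differential Equations}, Springer, 1987.

\bibitem{Sch} S.J. Schreiber, On growth rates of subadditive functions for semiflows, {\em J. Differential Equations} 148 (1998), 334--350.

\bibitem{Smi} R.A. Smith, Some applications of Hausdorff dimension inequalities for ordinary differential equations, {\em Proc. Roy. Soc. Edinburgh Sect. A} 104 (1986), 235--259.

\bibitem{SS} R. Sturman and J. Stark, Semi-uniform ergodic theorems and applications to forced systems, {\em Nonlinearity} 13 (2000), 113--143.

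\bibitem{WDL} J. Wang, J. Duan and D. Li, Compactly generated shape index theory and its application to a retarded nonautonomous parabolic equation, arXiv:1802.02867.

\bibitem{WL} J. Wang and D. Li, On relative category and Morse decompositions for infinite-dimensional dynamical systems, arXiv:1910.05002.

\bibitem{Waz} T. Wa\.zewski, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, {\em Ann. Soc. Polon. Math.} 20 (1947), 279--313.

\end{thebibliography}

\end{document}
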